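\documentclass[prx,amsmath,amssymb,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title{An exact order-disorder sum rule in dirty quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact sum rule for order and disorder parameters in quantum spin chains with quenched disorder. Let $\cO$ and $\cD$ be their long-distance Edwards-Anderson strengths, with optimal endpoint operators. For any on-site unitary symmetry and any ensemble with average translation symmetry, $1-q\le\cO+\cD\le1$, where $q$ is the probability that the entropy of a block diverges with its length. No gap or independence is assumed. If the average block entropy $s(n)$ is bounded, then $\cO+\cD=1$, and operators of size $\ell$ attain both strengths at every distance up to a universal multiple of $s(\infty)-s(\ell)$. Without phase separation the strengths are quantized, and for Ising symmetry they are $0$ and $1$. The area law is a sharp threshold, since arbitrarily slow growth of $s(n)$ allows $\cO=\cD=0$. These results strengthen the trade-off theorem of Yi and Wang for gapped and nearly gapped Ising ensembles. We apply them to (1) localized eigenstates, (2) string order and Lieb-Schultz-Mattis constraints, and (3) statistically self-dual chains.
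\end{abstract}

\maketitle

\section{Introduction}

Many phases of random spin chains have no spectral gap. Rare regions produce excitations of arbitrarily low energy~\cite{Fisher}, and localized chains can order in highly excited states. A theory of order in dirty systems should therefore rest on a property of the states that survives when the gap closes. We show that bounded entanglement is such a property.

A chain with Ising symmetry $S=\prod_kS_k$ can be probed by two correlators,
\begin{equation}
\langle A_i^\dagger B_j\rangle\quad(A,B\text{ odd}),\qquad\qquad
\Big\langle A_i^\dagger\prod_{i<k\le j}S_k\;B_j\Big\rangle .
\end{equation}
A nonzero long-distance value of the first is an order parameter, and of the second a disorder parameter. Levin proved that a clean gapped chain has exactly one of them, with strength at least $1/72$~\cite{Levin}.

Yi and Wang~\cite{YW} extended this dichotomy to random chains, averaging the absolute values of the correlators in the manner of Edwards and Anderson~\cite{EA}. To our knowledge theirs is the strongest result for dirty systems. It assumes that all samples are uniformly gapped and lie in one phase, apart from exponentially rare regions. It also treats distant regions as independent, on the grounds that local perturbations perturb locally (LPPL). Its trade-off has the form $c\sqrt\eta+c'\eta'^{1/3}>1$, with constants that are doubly exponential in the size of the operators.

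In this work we replace the trade-off by an identity. With the best endpoint operators for each sample, the two strengths satisfy
\begin{equation}
\cO+\cD=1
\end{equation}
unless the block entropy diverges with positive probability. This holds for every on-site unitary symmetry and makes no reference to a Hamiltonian. The proof has two main steps. First, average translation symmetry forces a sample of bounded entropy to be a countable mixture of pure phases that can be told apart from either end of the chain. Second, the entropy deficit $s(\infty)-s(\ell)$ splits exactly into two nonnegative terms. One bounds the error in identifying the phase from $\ell$ sites, and the other bounds the error in terminating a symmetry string within those sites.

Besides gapped ensembles and rare regions with any size distribution, we treat three applications:
\begin{enumerate}
\item The sum rule holds for eigenstates of localized random $XY$ chains at all energies.
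\item Disordered symmetry-protected topological (SPT) phases have string order of strength one. A Lieb-Schultz-Mattis (LSM) anomaly forces symmetry breaking or almost surely divergent entanglement.
\item A statistically self-dual Ising chain without phase separation has almost surely divergent entanglement.
\end{enumerate}

Several ingredients have precedents in clean systems. String order was tied to unbroken symmetry for matrix product states in Ref.~\cite{PG}, and was studied through the split property in Ref.~\cite{Matsui20}. Matsui proved that pure states of bounded entanglement are split~\cite{Matsui13}; see Refs.~\cite{LYZZ,LYE} for clustering states. The half-chain symmetry operators that we use underlie Ogata's index~\cite{Ogata}. Obtaining endpoint operators from Uhlmann's theorem is Levin's idea~\cite{Levin}, and conditional mutual information was related to half-chain algebras in Ref.~\cite{LvL}. The certainty relation of Ref.~\cite{CHMP} is an exact complementarity of another kind: it concerns relative entropies of complementary regions, and does not supply long-range correlations between operators of bounded size.

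Section~\ref{sec:prelim} gives the definitions and states the theorems, which are proved in Sec.~\ref{sec:proof}. Section~\ref{sec:rare} treats gapped ensembles and rare regions, and Sec.~\ref{sec:app} the applications. Two technical arguments are placed in appendixes.

\section{Preliminaries and summary of results}\label{sec:prelim}

\subsection{Disordered ensembles}

We consider a chain of $d$-dimensional sites labeled by $\mathbb Z$. A state $\rho$ is a consistent family of density matrices $\rho_\Lambda$ on finite sets $\Lambda$, and $\rho(A)$ is the expectation value of $A$. A single-site unitary $u$ defines
\begin{equation}
S_\Lambda=\bigotimes_{k\in\Lambda}u_k,\qquad \theta(A)=S_\Lambda AS_\Lambda^\dagger\quad\text{for $A$ supported in }\Lambda .
\end{equation}

\begin{definition}
An ensemble is a random state $\rho$ whose distribution is translation invariant and which satisfies $\rho\circ\theta=\rho$ almost surely.
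\end{definition}

Finite systems enter through the thermodynamic limit. Take random symmetric states on rings of length $L$ with rotation-invariant distribution, or on open chains with a uniformly random origin. By compactness, the distributions of all $\rho_\Lambda$ converge along a subsequence $L\to\infty$, and the limit is an ensemble. We call this local convergence. Averages of block entropies and of correlators at fixed distance then converge too.

\subsection{Order and disorder parameters}

A local operator is \emph{neutral} if $\theta(A)=A$. It is \emph{charged} if it is a sum of eigenoperators of $\theta$ with eigenvalues different from $1$. For Ising symmetry these words mean even and odd. Let $I_i=(i,i+\ell]$.

\begin{definition}
For $j-i\ge\ell$, set
\begin{equation}
\so_\ell(i,j)=\max_{A,B\ \mathrm{charged}}|\rho(A^\dagger B)|,\qquad
\sd_\ell(i,j)=\max_{A,B\ \mathrm{neutral}}|\rho(A^\dagger S_{(i,j]}B)|,
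\end{equation}
where $A$ and $B$ have norm at most $1$ and are supported in $I_i$ and $I_j$. With $\cO_\ell(r)=\E\,\so_\ell(0,r)$ and $\cD_\ell(r)=\E\,\sd_\ell(0,r)$, the order and disorder strengths are
\begin{equation}
\cO=\lim_{\ell\to\infty}\limsup_{r\to\infty}\cO_\ell(r),\qquad
\cD=\lim_{\ell\to\infty}\limsup_{r\to\infty}\cD_\ell(r).
\end{equation}
\end{definition}

The limits in $\ell$ exist by monotonicity. The maximizing operators may depend on the sample. Reference~\cite{YW} uses fixed operators instead: an $(\eta,\ell)$ order or disorder parameter means that for each pair with $j-i>2\ell$, some sample-independent $A,B$ give an average absolute correlator of at least $\eta$. We obtain bounds for both notions.

\subsection{Entanglement and phase separation}

Let $H$ denote the von Neumann or Shannon entropy, with natural logarithms. Define
\begin{equation}
q=\mathbb P\big(H(\rho_{(0,n]})\to\infty\text{ as }n\to\infty\big),\qquad s(n)=\E\,H(\rho_{(0,n]}).
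\end{equation}
By strong subadditivity $s$ is concave. Being nonnegative, it is also nondecreasing. The ensemble obeys a \emph{mean area law} if $s(\infty)<\infty$, which implies $q=0$ by Fatou's lemma. The \emph{entropy deficit}
\begin{equation}
\Delta(\ell)=s(\infty)-s(\ell)
\end{equation}
then decreases to zero.

A mixture of an ideal ferromagnet and an ideal paramagnet with weights $t$ and $1-t$ has $(\cO,\cD)=(t,1-t)$. Exclusivity therefore needs a hypothesis that forbids such mixing, both between samples and within one sample.

\begin{definition}\label{def:single}
An ensemble that is symmetric under a group $G$ of on-site symmetries is single-phase if its distribution is ergodic under translations and
\begin{equation}\label{eq:cluster}
\lim_{r\to\infty}\E\,|\rho(AB_r)-\rho(A)\rho(B_r)|=0
\end{equation}
for all $G$-invariant local operators $A,B$. Here $B_r$ is the translate of $B$ by $r$ sites.
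\end{definition}

\subsection{Summary of results}

(1) The sum rule holds with no assumption beyond the two symmetries.

\begin{theorem}\label{thm:sum}
Every ensemble satisfies
\begin{equation}
1-q\le\cO+\cD\le1 .
\end{equation}
Moreover, for each $\ell$, string correlators with a charged endpoint tend to zero with distance in every sample, uniformly over endpoint operators of norm at most $1$.
\end{theorem}

In particular, if there is neither order nor disorder, the entanglement diverges in almost every sample.

(2) Under a mean area law, the entropy deficit controls the error at all distances. The constants do not depend on $d$ or on the symmetry.

\begin{theorem}\label{thm:quant}
If $s(\infty)<\infty$, then $\cO+\cD=1$, and for all $r\ge\ell\ge1$,
\begin{equation}\label{eq:quant}
\cO_\ell(r)\ge\cO-4\Delta(\ell),\qquad \cD_\ell(r)\ge\cD-24\Delta(\ell).
\end{equation}
For each $r$, sample-independent operators achieve at least $d^{-4\ell}$ times these bounds. Hence an ensemble with neither an $(\eta,\ell)$ order parameter nor an $(\eta',\ell)$ disorder parameter must have
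\begin{equation}\label{eq:fixed}
\eta+\eta'>d^{-4\ell}\,[1-28\Delta(\ell)].
\end{equation}
\end{theorem}

(3) Without phase separation the strengths are quantized. We write $\cO(g)$ and $\cD(g)$ for the strengths that belong to a group element $g$.

\begin{theorem}\label{thm:excl}
Let a finite group $G$ act on-site, possibly projectively. For a single-phase ensemble with $q=0$, there is a subgroup $K\subset G$ such that
\begin{equation}\label{eq:char}
\cD(g)=1-\cO(g)=\frac{|\{x\in G/K:\ gx=x\}|}{|G/K|}\qquad\text{for all }g\in G.
\end{equation}
For abelian $G$, this gives $(\cO(g),\cD(g))=(0,1)$ if $g\in K$, and $(1,0)$ otherwise.
\end{theorem}

For $G=\mathbb Z_2$ this is the Ising dichotomy, with the largest possible strength. For nonabelian groups the two parameters can coexist in one phase. For example, if the permutation group of three objects is broken to $\mathbb Z_2$, a transposition has $(\cO,\cD)=(2/3,1/3)$.

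(4) Neither the area law nor the linear error term can be improved.

\begin{theorem}\label{thm:sharp}
(a) For every positive, nondecreasing, unbounded function $f$, there is a single-phase Ising ensemble of pure states with $s(n)\le f(n)$ for all $n\ge1$ and $\cO=\cD=0$.

(b) For every $\ell$, there are Ising ensembles with arbitrarily small $\Delta(\ell)>0$ such that $\cD_\ell(r)\le\cD-\Delta(\ell)/45$ for all large $r$.
\end{theorem}

The examples are constructed in Appendix~\ref{app:sharp}.

\section{Order-disorder sum rule for general ensembles}\label{sec:proof}

We first prove the upper bound, which holds for every state. We then determine the structure of samples whose entropy does not diverge, and use it to construct the endpoint operators.

\subsection{Technical setup}

We work in the Gelfand-Naimark-Segal (GNS) representation of $\rho$, with cyclic vector $\Omega$, and write $\langle\cdot\rangle$ for expectation values in $\Omega$. Let $\cM_X$ be the von Neumann algebra generated by the local operators in a region $X$. We put $\cM=\cM_{\mathbb Z}$ and denote its commutant by $\cM'$. The tail algebras
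\begin{equation}
\cT_+=\bigcap_n\cM_{(n,\infty)},\qquad\cT_-=\bigcap_n\cM_{(-\infty,n]}
\end{equation}
commute with all local operators, so they lie in the center $\cM\cap\cM'$. We write $D$ for relative entropy and $\cI$ for mutual information. The following facts are standard.

\begin{enumerate}
\item[(T1)] On an increasing sequence of subalgebras, the relative entropy of two normal states increases to its value on the von Neumann algebra that they generate~\cite[Ch.~5]{OP}. This applies in particular to mutual information.

\item[(T2)] Let $\|\chi\|_X$ be the norm of a functional $\chi$ restricted to operators in $X$. If $\chi$ is normal and vanishes on $\cT_+$, then $\|\chi\|_{(n,\infty)}\to0$. Indeed, weak limit points of contractions $y_n\in\cM_{(n,\infty)}$ lie in $\cT_+$.

\item[(T3)] For the fidelity $F(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1$, the function $\sqrt{1-F}$ is a metric. Monotonicity of the sandwiched R\'enyi divergences in their order~\cite{Renyi} gives, for $\sigma$ supported within the support of $\tau$,
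\begin{equation}
F(\sigma,\tau)\ge e^{-D(\sigma\|\tau)/2},\qquad
\tr(\sigma\tau^{-1/2}\sigma\tau^{-1/2})\ge e^{D(\sigma\|\tau)} .
\end{equation}

\item[(T4)] For vectors of norm at most $1$, $\delta(v,v')=(1-\mathrm{Re}\langle v|v'\rangle)^{1/2}$ obeys the triangle inequality. To see this, extend the vectors to unit vectors by mutually orthogonal extra components. Their distances are then $\sqrt2\,\delta$.

\item[(T5)] A stationary sequence $y_x\in[0,\infty]$ almost surely has $\liminf_{x\to\pm\infty}y_x\le y_0$, by Poincar\'e recurrence.
\end{enumerate}

\subsection{Upper bound and neutrality of the endpoints}

For one sample, let $\bar\so=\sup_\ell\limsup_r\so_\ell(0,r)$ and $\bar\sd=\sup_\ell\limsup_r\sd_\ell(0,r)$.

\begin{lemma}\label{lem:upper}
Every symmetric state has $\bar\so+\bar\sd\le1$, and its strings with a charged endpoint decay as stated in Theorem~\ref{thm:sum}.
\end{lemma}

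\begin{proof}
By monotonicity it suffices to treat a fixed $\ell$. Choose distances $r_k,r_k'\to\infty$ that attain the two upper limits, with maximizers $(A_k,B_k)$ for order and $(A_k',B_k')$ for disorder. The map $1-\theta$ is invertible on the finite-dimensional space of charged operators in a window. Thus $B_k=C_k-\theta(C_k)$, with $C_k$ in the same window and uniformly bounded. Along a subsequence, $A_k\to A$ and $A_k'\to A'$ in norm, and
\begin{equation}
B_k\to Z,\qquad C_k\to C,\qquad X_k:=S_{(0,r_k']}B_k'\to X
\end{equation}
weakly. The limits $Z$ and $C$ lie in $\cT_+$ and are central. For any local $Y$ supported in $(0,\infty)$, we have $X_kY=\theta(Y)X_k$ for large $k$, so
\begin{equation}\label{eq:intertwine}
XY=\theta(Y)X .
\end{equation}
Taking $Y=C_k$ and $k\to\infty$ gives $XC=(C-Z)X$, that is, $ZX=0$. The support projection $P$ of $Z$ is central and obeys $PZ=Z$ and $PX=0$. Therefore
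\begin{equation}
|\langle A^\dagger Z\rangle|+|\langle A'^\dagger X\rangle|\le\langle P\rangle+\langle1-P\rangle=1,
\end{equation}
which is the first claim.

Now let the $B_k'$ be any contractions with $\theta(B_k')=\lambda B_k'$ and $\lambda\ne1$. Taking $Y=X_k^\dagger$ in Eq.~\eqref{eq:intertwine} gives $XX^\dagger=\bar\lambda X^\dagger X$ in the limit. Both products are positive, so every weak limit point $X$ is zero. A general charged right endpoint is a sum of a bounded number of such eigenoperators. If the right endpoint is neutral and the left one is charged, the correlator vanishes by symmetry.
\end{proof}

\subsection{Decomposition into pure phases}

Let $y_x=\liminf_nH(\rho_{(x,n]})$, and let $\sF$ be the event $y_0<\infty$. It has probability $1-q$. It is translation invariant, because one site changes an entropy by at most $\log d$.

The next lemma is related to the fact that states of finite entropy are countable mixtures of pure states~\cite[Ch.~6]{OP}, and to Matsui's theorem~\cite{Matsui13}. Here neither purity nor clustering is assumed, and average translation symmetry is what makes the components distinguishable at infinity.

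\begin{lemma}\label{lem:structure}
Almost surely on $\sF$, the following hold.
\begin{enumerate}
\item[(a)] $\cM'=\cT_+=\cT_-$, and this algebra is generated by countably many minimal projections $P_\alpha$. Hence $\rho=\sum_\alpha p_\alpha\varphi_\alpha$, where $p_\alpha=\langle P_\alpha\rangle$ and the states $\varphi_\alpha=\langle P_\alpha\,\cdot\,\rangle/p_\alpha$ are pure and inequivalent. Also $H(p)\le y_0$.
\item[(b)] For $\sL=(-\infty,0]$ and $\sR=(0,\infty)$, the GNS space of each $\varphi_\alpha$ factorizes as $\cH_\sL\otimes\cH_\sR$, with $\cM_\sL=B(\cH_\sL)$ and $\cM_\sR=B(\cH_\sR)$. The half-chain entropies obey $\sum_\alpha p_\alpha H(\varphi_{\alpha,\sL})\le y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} Let $\mathcal C_\rho$ be the set of Hermitian functionals $\chi$ with $-\rho\le\chi\le\rho$. We show that it is totally bounded in norm.

By (T5), there are intervals $\Lambda$ increasing to $\mathbb Z$ with $H(\rho_\Lambda)\le y_0+1$. Let $\Pi$ project onto the $k$ leading eigenvectors of $\rho_\Lambda$. All other eigenvalues are at most $1/k$, so their sum is at most $\epsilon_k=(y_0+1)/\log k$. Any $\chi\in\mathcal C_\rho$ restricts to $\chi_\Lambda=\rho_\Lambda^{1/2}Y\rho_\Lambda^{1/2}$ with $\|Y\|\le1$. H\"older's inequality then gives
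\begin{equation}
\|\chi_\Lambda-\Pi\chi_\Lambda\Pi\|_1\le2\sqrt{\epsilon_k}.
\end{equation}
Take finitely many elements of $\mathcal C_\rho$ at mutual distances above $5\sqrt{\epsilon_k}$. These distances stay above $5\sqrt{\epsilon_k}$ on a large enough $\Lambda$. The compressions by $\Pi$ are then $\sqrt{\epsilon_k}$-separated points in the trace-norm unit ball of $k\times k$ matrices, so their number is bounded in terms of $k$ and $y_0$. Since $\epsilon_k\to0$, total boundedness follows.

\emph{Step 2: the commutant equals the tail.} Define
\begin{equation}
\mathcal C^0_\rho=\{\chi\in\mathcal C_\rho:\ \lim_n\|\chi\|_{(n,\infty)}=0\},\qquad
t_x=\sup_{\chi\in\mathcal C_\rho^0}\|\chi\|_{(x,\infty)}\le1 .
\end{equation}
The restricted norms are lower semicontinuous in the weak-$*$ topology. So $\{t_x>c\}$ is the projection of a Borel set of pairs $(\rho,\chi)$, and is measurable for the completed distribution~\cite[Thm.~21.10]{Kechris}.

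By Step 1, $\mathcal C^0_\rho$ has finite nets of any accuracy, so $t_x\to0$ as $x\to\infty$, almost surely on $\sF$. But $\E[1_\sF t_x]$ is independent of $x$ by translation invariance. Hence all $t_x$ vanish almost surely on $\sF$, and $\mathcal C_\rho^0=\{0\}$.

Let $Y\in\cM'$ be a self-adjoint contraction. The Radon-Nikodym theorem on the abelian algebra $\cT_+$ gives a self-adjoint contraction $Y_0\in\cT_+$ with $\langle YT\rangle=\langle Y_0T\rangle$ for all $T\in\cT_+$. The functional $\frac12\langle(Y-Y_0)\,\cdot\,\rangle$ lies in $\mathcal C^0_\rho$ by (T2), so it is zero. Since $\Omega$ is cyclic, $Y=Y_0$. Thus $\cM'=\cT_+$. The mirror argument gives $\cM'=\cT_-$.

\emph{Step 3: countability.} Let $\{P_\alpha\}$ be any countable partition of unity into nonzero projections of $\cT_+$, and define $p_\alpha,\varphi_\alpha$ as in (a). Each $P_\alpha$ is central in $\cM_{(0,\infty)}$, so $D(\varphi_\alpha\|\rho)=-\log p_\alpha$ on that algebra. On a finite interval,
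\begin{equation}\label{eq:holevo}
\sum_\alpha p_\alpha D(\varphi_{\alpha,\Lambda}\|\rho_\Lambda)=H(\rho_\Lambda)-\sum_\alpha p_\alpha H(\varphi_{\alpha,\Lambda}).
\end{equation}
Taking $\Lambda=(0,n]$ and using (T1) gives $H(p)\le y_0$. A part of $\cT_+$ without minimal projections could be cut into arbitrarily many pieces of equal weight, which would violate this bound. This proves (a).

\emph{Step 4: factorization.} We use the fact that the exchange of two copies of a factor is inner only in type I~\cite{Sakai}, and include its short proof. In the irreducible representation of $\varphi_\alpha$ on $\cH$, the algebra $\cN=\cM_\sR$ is a factor. Let $\Sigma_n$ swap the interval $(0,n]$ between two copies of the chain. Its expectation value is
\begin{equation}
\tr\,\varphi_{\alpha,(0,n]}^2\ge e^{-H(\varphi_{\alpha,(0,n]})}\ge e^{-H(\rho_{(0,n]})/p_\alpha}.
\end{equation}
So $\Sigma_n$ has a nonzero self-adjoint weak limit point $\Sigma\in\cN\bar\otimes\cN$, which obeys $\Sigma(A\otimes B)=(B\otimes A)\Sigma$ for $A,B\in\cN$. Its square is central in a factor, so a multiple of $\Sigma$ is unitary.

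Conjugation by this unitary fixes $\cN'\otimes1$ and sends $\cN\otimes1$ to $1\otimes\cN$. It therefore maps $B(\cH)\otimes1$ onto $\cN'\bar\otimes\cN$. A tensor product of factors is of type I only if both are~\cite[Thm.~V.2.30]{Takesaki}. Hence $\cH=\cH_\sL\otimes\cH_\sR$ with $\cN=B(\cH_\sR)$, and irreducibility gives $\cM_\sL=B(\cH_\sL)$.

Finally, purity and (T1) give
\begin{equation}
2H(\varphi_{\alpha,\sL})=\cI_\alpha(\sL:\sR)=\lim_n\cI_\alpha(\sL:(0,n])\le2\liminf_nH(\varphi_{\alpha,(0,n]}),
\end{equation}
where $\cI_\alpha$ refers to $\varphi_\alpha$. Fatou's lemma and concavity of the entropy complete (b).
\end{proof}

Moving the cut by finitely many sites preserves both the factorization and the finiteness of the entropies.

\subsection{The entropy deficit}

Let $\Lambda_n^-$ and $\Lambda_n^+$ be the $n$ sites immediately to the left and right of $I_i$. Define
\begin{equation}
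J_\ell(i)=\lim_{n\to\infty}\cI(\Lambda_n^-:\Lambda_n^+\,|\,I_i),
\end{equation}
where the conditional mutual information is taken in $\rho$. It increases with $n$ by strong subadditivity. Under a mean area law, monotone convergence gives
\begin{equation}\label{eq:EJ}
\E\,J_\ell(i)=\lim_n\,[2s(\ell+n)-s(\ell)-s(\ell+2n)]=\Delta(\ell).
\end{equation}

For a sample as in Lemma~\ref{lem:structure}, we introduce two nonnegative quantities:
\begin{equation}
h(\Lambda)=H(p)-\sum_\alpha p_\alpha D(\varphi_{\alpha,\Lambda}\|\rho_\Lambda),\qquad
m_\alpha(i)=\cI_\alpha(\sL:\sR).
\end{equation}
From now on $\sL=(-\infty,i]$ and $\sR=(i+\ell,\infty)$ are the half-chains on the two sides of $I_i$. Thus $h$ is the uncertainty about the phase given $\Lambda$, and $m_\alpha$ measures the correlations that jump over the window.

\begin{lemma}\label{lem:deficit}
For such a sample,
\begin{equation}\label{eq:deficit}
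J_\ell(i)=h(I_i)+\sum_\alpha p_\alpha m_\alpha(i),
\end{equation}
and $J_\ell(i)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:holevo} reads $H(\rho_\Lambda)=H(p)-h(\Lambda)+\sum_\alpha p_\alpha H(\varphi_{\alpha,\Lambda})$. With $I=I_i$, it follows that
\begin{equation}
\cI(\Lambda^-_n:\Lambda^+_n|I)=h(I)-h(\Lambda_n^-I)-h(I\Lambda_n^+)+h(\Lambda_n^-I\Lambda_n^+)+\sum_\alpha p_\alpha\cI_\alpha(\Lambda^-_n:\Lambda^+_n|I).
\end{equation}
The $P_\alpha$ belong to both tail algebras. So, as in Step 3, $h(\Lambda)\to0$ when $\Lambda$ increases to either half-chain or to the whole chain. In the pure state $\varphi_\alpha$, (T1) gives
\begin{equation}
\cI_\alpha(\Lambda^-_n:\Lambda^+_n|I)=\cI_\alpha(\Lambda_n^-:I\Lambda_n^+)-\cI_\alpha(\Lambda_n^-:I)\ \uparrow\ 2H(\varphi_{\alpha,\sL})-\cI_\alpha(\sL:I)=m_\alpha(i).
\end{equation}
This proves Eq.~\eqref{eq:deficit}. As $\ell\to\infty$, we have $h(I)\to0$ and $\cI_\alpha(\sL:I)\uparrow2H(\varphi_{\alpha,\sL})$, so $m_\alpha(i)\to0$. Lemma~\ref{lem:structure}(b) dominates the sum over $\alpha$.
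\end{proof}

\subsection{Construction of the order and disorder parameters}

The symmetry permutes the projections $P_\alpha$, and hence the phases $\varphi_\alpha$. It preserves their weights, so its orbits are finite. Call $\alpha$ \emph{fixed} if $\varphi_\alpha\circ\theta=\varphi_\alpha$, and \emph{moved} otherwise. Let
\begin{equation}
w=\sum_{\alpha\ \mathrm{moved}}p_\alpha .
\end{equation}

\begin{proposition}\label{prop:main}
For a sample as in Lemma~\ref{lem:structure} and all $j-i\ge\ell$,
\begin{align}
\so_\ell(i,j)&\ge w-2\,[J_\ell(i)+J_\ell(j)],\label{eq:olow}\\
\sd_\ell(i,j)&\ge1-w-12\,[J_\ell(i)+J_\ell(j)].\label{eq:dlow}
\end{align}
\end{proposition}

Both constructions identify the phase inside a window by the pretty good measurement~\cite{HW},
\begin{equation}
E^i_\alpha=p_\alpha\,\rho_{I_i}^{-1/2}\varphi_{\alpha,I_i}\,\rho_{I_i}^{-1/2}.
\end{equation}
These positive operators sum to the support projection of $\rho_{I_i}$, and the symmetry permutes them along with the phases. Let $e_\alpha(i)=1-\varphi_\alpha(E^i_\alpha)$ be the error probability. By (T3) and Jensen's inequality,
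\begin{equation}
\sum_\alpha p_\alpha\varphi_\alpha(E_\alpha^i)\ge\sum_\alpha p_\alpha\,e^{\log p_\alpha+D(\varphi_{\alpha,I_i}\|\rho_{I_i})}\ge e^{-h(I_i)} .
\end{equation}
Thus $\sum_\alpha p_\alpha e_\alpha(i)\le h(I_i)$, and Lemma~\ref{lem:deficit} gives
\begin{equation}\label{eq:budget}
\sum_\alpha p_\alpha\,[e_\alpha(i)+m_\alpha(i)]\le J_\ell(i).
\end{equation}
We will also use the contraction $W_i:v\mapsto\sum_\alpha\sqrt{E^i_\alpha}\,v\otimes|\alpha\rangle$, which records the outcome in an auxiliary register.

\subsubsection{The order parameter}

On each orbit of size $n>1$, assign the values $z_\alpha=e^{2\pi\mathrm{i}k/n}$, $k=0,\dots,n-1$, in cyclic order. Set $z_\alpha=0$ on fixed phases. Then $A_i=\sum_\alpha z_\alpha E^i_\alpha$ is charged. Its norm is at most $1$, since it is the compression of $\sum_\alpha z_\alpha|\alpha\rangle\langle\alpha|$ by $W_i$.

The numbers $p_\gamma\varphi_\gamma(E^i_\alpha E^j_\beta)$ form a probability distribution, under which $\rho(A_i^\dagger A_j)$ is the mean of $\bar z_\alpha z_\beta$. When $\alpha=\beta=\gamma$, this variable is the indicator that $\gamma$ is moved. Otherwise it differs from that indicator by at most $2$. By Eq.~\eqref{eq:budget}, the latter case has probability at most $J_\ell(i)+J_\ell(j)$. This proves Eq.~\eqref{eq:olow}.

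\subsubsection{The disorder parameter}

Let $\gamma$ be a fixed phase, with GNS vector $\phi$. The symmetry is implemented by a unitary $\hat S$ with $\hat S\phi=\phi$. It preserves both half-chain algebras, so by Lemma~\ref{lem:structure}(b) it is a tensor product across every cut. Let $\Gamma_x$ be its factor on $(x,\infty)$, with phases chosen so that $\Gamma_{x-1}=u_x\Gamma_x$. Then
\begin{equation}\label{eq:string}
S_{(i,j]}=\Gamma_i\Gamma_j^\dagger .
\end{equation}

We first approximate $\Gamma_i\phi$ by acting inside $I_i$. The reduced states of $\phi$ and $\Gamma_i\phi$ on $\sL\sR$ are $\sigma$ and $\sigma'=\Gamma_{i+\ell}\sigma\Gamma_{i+\ell}^\dagger$. The product state $\tau=\sigma_\sL\otimes\sigma_\sR$ commutes with $\Gamma_{i+\ell}$, and $D(\sigma\|\tau)=m_\gamma(i)$. By (T3),
\begin{equation}
1-F(\sigma,\sigma')\le4\,[1-F(\sigma,\tau)]\le2m_\gamma(i).
\end{equation}
Uhlmann's theorem~\cite{Uhlmann} gives $F(\sigma,\sigma')=\|T\|_1$ for $T=\tr_{\sL\sR}|\phi\rangle\langle\Gamma_i\phi|$. Both vectors are invariant under $\hat S$, so $T$ commutes with $S_{I_i}$. Taking its polar decomposition in each eigenspace of $S_{I_i}$, we obtain a neutral unitary $V^i_\gamma$ on $I_i$ with
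\begin{equation}\label{eq:uhl}
\langle\Gamma_i\phi|V_\gamma^i\phi\rangle\ge1-2m_\gamma(i).
\end{equation}

We now combine the phases. Set $V_\alpha^i=0$ for moved $\alpha$, and define
\begin{equation}
\mathbf V=\sum_\alpha V_\alpha^i\otimes|\alpha\rangle\langle\alpha|,\qquad
Q_i=W_i^\dagger\mathbf VW_i=\sum_{\alpha\ \mathrm{fixed}}\sqrt{E^i_\alpha}\,V^i_\alpha\sqrt{E^i_\alpha}.
\end{equation}
This is a neutral operator on $I_i$ of norm at most $1$. For the fixed phase $\gamma$, consider the chain of vectors
\begin{equation}
\mathbf VW_i\phi,\qquad V^i_\gamma\phi\otimes|\gamma\rangle,\qquad\Gamma_i\phi\otimes|\gamma\rangle,\qquad W_i\Gamma_i\phi .
\end{equation}
The first and last overlaps between neighbors both equal $\varphi_\gamma(\sqrt{E^i_\gamma})\ge1-e_\gamma(i)$. For the last one we use that $E_\gamma^i$ is neutral and so commutes with $\Gamma_i$. The middle overlap is Eq.~\eqref{eq:uhl}. By (T4) and the Cauchy-Schwarz inequality,
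\begin{equation}\label{eq:endpoint}
a_i:=1-\mathrm{Re}\langle\Gamma_i\phi|Q_i\phi\rangle\le\Big(2\sqrt{e_\gamma(i)}+\sqrt{2m_\gamma(i)}\Big)^2\le6\,[e_\gamma(i)+m_\gamma(i)].
\end{equation}
Using Eq.~\eqref{eq:string}, and (T4) with $\phi$ as the intermediate vector, we find
\begin{equation}
\mathrm{Re}\,\varphi_\gamma(Q_i^\dagger S_{(i,j]}Q_j)=\mathrm{Re}\langle\Gamma_i^\dagger Q_i\phi|\Gamma_j^\dagger Q_j\phi\rangle\ge1-2a_i-2a_j .
\end{equation}

If instead $\gamma$ is moved, then $\|Q_i\phi\|^2\le\sum_{\alpha\ \mathrm{fixed}}\varphi_\gamma(E_\alpha^i)\le e_\gamma(i)$. The string in that phase has modulus at most $[e_\gamma(i)+e_\gamma(j)]/2$. Summing over $\gamma$ with weights $p_\gamma$ and using Eq.~\eqref{eq:budget} proves Eq.~\eqref{eq:dlow}, and with it Proposition~\ref{prop:main}.

\subsection{The sum rule}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The reverse Fatou lemma gives $\cO\le\E\,\bar\so$ and $\cD\le\E\,\bar\sd$. The upper bound and the statement on charged endpoints thus follow from Lemma~\ref{lem:upper}.

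Almost surely on $\sF$, Proposition~\ref{prop:main} and (T5) give $\bar\so\ge w-4J_\ell(0)$ and $\bar\sd\ge1-w-24J_\ell(0)$ for all $\ell$. Letting $\ell\to\infty$ and comparing with Lemma~\ref{lem:upper}, we obtain the sum rule sample by sample:
\begin{equation}\label{eq:sample}
\bar\so=w,\qquad\bar\sd=1-w .
\end{equation}
In particular $w$ is measurable. Let $\tilde\Delta(\ell)=\E[1_\sF\min(1,J_\ell(0))]$, which tends to zero by Lemma~\ref{lem:deficit}. Since $\so_\ell,\sd_\ell\ge0$, each $J$ in Proposition~\ref{prop:main} can be replaced by $\min(1,J)$. Averaging gives, for all $r\ge\ell$,
\begin{equation}\label{eq:avg}
\cO_\ell(r)\ge\E[1_\sF w]-4\tilde\Delta(\ell),\qquad\cD_\ell(r)\ge\E[1_\sF(1-w)]-24\tilde\Delta(\ell).
\end{equation}
Hence $\cO+\cD\ge\mathbb P(\sF)=1-q$.
\end{proof}

When $q=0$, Eqs.~\eqref{eq:sample} and \eqref{eq:avg} identify the strengths as $\cO=\E\,w$ and $\cD=1-\E\,w$.

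\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Equation~\eqref{eq:EJ} gives $\tilde\Delta\le\Delta$, so Eq.~\eqref{eq:avg} implies Eq.~\eqref{eq:quant}.

Next, expand the maximizing operators in the matrix units of an eigenbasis of the symmetry on each window. Neutral operators involve only neutral units, and charged operators only charged ones. All coefficients have modulus at most $1$. So $\so_\ell$ and $\sd_\ell$ are each bounded by a sum of at most $d^{4\ell}$ absolute correlators of fixed operators. One term carries at least a fraction $d^{-4\ell}$ of the average.

This holds at every distance. Absence of the two parameters thus requires $\eta>d^{-4\ell}[\cO-4\Delta(\ell)]$ and $\eta'>d^{-4\ell}[\cD-24\Delta(\ell)]$, whose sum is Eq.~\eqref{eq:fixed}.
\end{proof}

\subsection{Mutual exclusivity and quantization}

\begin{proof}[Proof of Theorem~\ref{thm:excl}]
We show that $G$ almost surely acts transitively on the phases. Take an orbit of total weight $v>0$, and let $\Pi_i$ be the sum of $E_\alpha^i$ over this orbit. It is $G$-invariant, and $0\le\Pi_i\le1$. By Eq.~\eqref{eq:budget},
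\begin{equation}
\rho(\Pi_0\Pi_r)\ge v-J_\ell(0)-J_\ell(r),\qquad\rho(\Pi_i)\le\min\{1,v+J_\ell(i)\}.
\end{equation}
Let $c_\ell(r)$ be the largest modulus of a connected correlator of $G$-invariant contractions on $I_0$ and $I_r$. Then
\begin{equation}
v(1-v)\le c_\ell(r)+2\,[J_\ell(0)+J_\ell(r)].
\end{equation}
Expanding in a basis and using Eq.~\eqref{eq:cluster} shows that $c_\ell(r)\to0$ in probability as $r\to\infty$. Also $J_\ell(r)$ has the same distribution as $J_\ell(0)$, which tends to zero with $\ell$. So the right-hand side tends to zero almost surely along a suitable sequence of pairs $(\ell,r)$, and $v=1$.

The phases of almost every sample thus form a coset space $G/K$ with equal weights, and $1-w_g$ is the fraction of cosets fixed by $g$. Each $w_g$ is measurable and translation invariant, hence almost surely constant. Taking $K$ from any typical sample gives Eq.~\eqref{eq:char}.
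\end{proof}

For a continuous symmetry the single-phase hypothesis is not needed.

\begin{corollary}\label{cor:cont}
If an ensemble with $q=0$ is symmetric under a one-parameter group of on-site unitaries, then $(\cO,\cD)=(0,1)$ for every element of that group.
\end{corollary}

\begin{proof}
The group $\mathbb R$ permutes the finitely many phases of any given weight. Every homomorphism from $\mathbb R$ to a finite group is trivial, so $w=0$.
\end{proof}

\section{Gapped ensembles and rare region effects}\label{sec:rare}

We now return to the Ising ensembles of Ref.~\cite{YW}.

\subsection{Gapped ensembles}

Consider random Ising-symmetric nearest-neighbor Hamiltonians on rings, with terms of norm at most $1$ and a rotation-invariant distribution. Suppose the lowest even state is always unique, with a gap of at least $\epsilon$ in the even sector. We use three properties of such a state, all uniform in $L$.
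\begin{enumerate}
\item The entropy of an interval is bounded in terms of $d$ and $\epsilon$ (Appendix~\ref{app:area}).
\item Connected correlators of even operators on two intervals decay exponentially with their separation~\cite[Prop.~2]{Levin}.
\item The ring is covered by three sets $X_o,X_{d1},X_{d2}$. They carry, respectively, an order parameter, an even disorder parameter and an odd disorder parameter. The operators have size at most $\ell_0=\tilde O((\log d)^3/\epsilon^2)$, and the correlator has modulus at least $1/72$ for any two sites of the set more than $\ell_0$ apart~\cite[Thm.~2]{Levin}.
\end{enumerate}

\begin{corollary}\label{cor:gap}
Every local limit of these ensembles has $\cO+\cD=1$. If the limit is ergodic, one strength is $1$ and the other is $0$. On the converging sequence of rings, the surviving parameter then has strength at least $1/72-o(1)$ for every pair of sites more than $\ell_0$ apart, with operators of size $\ell_0$.
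\end{corollary}

\begin{proof}
Properties 1 and 2 pass to the limit, so Theorems~\ref{thm:quant} and \ref{thm:excl} give the first two claims.

For the last, apply a uniformly random rotation to make the distribution of the three sets invariant. Suppose that along a subsequence one of them contains a given site with probability at least $p>0$. Among $\lceil2/p\rceil$ sites spaced by any fixed $M>\ell_0$, some pair then lies in that set with probability at least $p^2/2$, by the Cauchy-Schwarz inequality. In the limit, the corresponding averaged correlator is at least $p^2/144$ at some distance $r\ge M$.

Since $M$ is arbitrary, Theorem~\ref{thm:sum} excludes this for $X_{d2}$, and Theorem~\ref{thm:excl} excludes it for one of the other two sets. The remaining set contains any two given sites with probability $1-o(1)$.
\end{proof}

Passing to fixed operators costs a factor $d^{-4\ell_0}$, as before. The independence of distant reduced density matrices, which Ref.~\cite{YW} obtains from LPPL, passes to local limits and implies ergodicity. So Corollary~\ref{cor:gap} recovers the gapped dichotomy of that work, without assuming that the samples are adiabatically connected.

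\subsection{Rare regions}

Following Ref.~\cite{YW}, we model a rare region $R$ by an arbitrary symmetric unitary $U_R$. Let $\rho^0$ obey a mean area law, and obtain $\rho$ by applying such unitaries on a random family of disjoint finite intervals. We require only that the joint distribution of the state, the intervals and the unitaries be translation invariant. Let $R(x)$ be the region containing $x$, which may be empty.

\begin{corollary}
The dressed ensemble has $\cO+\cD=1$, whatever the distribution of the sizes. If $\E|R(0)|<\infty$, it obeys Theorem~\ref{thm:quant}. If it is ergodic and $\rho^0$ obeys Eq.~\eqref{eq:cluster}, one strength is $1$ and the other is $0$.
\end{corollary}

\begin{proof}
The unitaries do not change the entropy of $(0,n]\setminus(R(1)\cup R(n))$. Hence
\begin{equation}
H(\rho_{(0,n]})\le H(\rho^0_{(0,n]})+2\,(|R(1)|+|R(n)|)\log d .
\end{equation}
The right-hand side is bounded in probability uniformly in $n$, so $q=0$. Its mean is bounded if $\E|R(0)|<\infty$. Dressing maps an even local operator to an even operator whose range is bounded in probability, so Eq.~\eqref{eq:cluster} is inherited. Theorems~\ref{thm:sum}--\ref{thm:excl} now apply.
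\end{proof}

Exponential suppression of large rare regions is therefore unnecessary.

\section{Applications}\label{sec:app}

\subsection{Localized eigenstates}

Consider the open chain
\begin{equation}
\hat H=-\sum_k[(1+\gamma)X_kX_{k+1}+(1-\gamma)Y_kY_{k+1}]-\lambda\sum_k\nu_kZ_k,
\end{equation}
with independent, identically distributed $\nu_k$ of bounded, compactly supported density. Suppose that $\gamma=0$ and $\lambda\neq0$, or that $\lambda$ is sufficiently large. Abdul-Rahman and Stolz proved that the spectrum is almost surely simple, and that $\E\sup_\psi H(\psi_\Lambda)$ is bounded uniformly in the interval $\Lambda$ and the system size~\cite[Thm.~1.1 and Sec.~1.3]{ARS}. The supremum runs over all eigenstates.

Select an eigenstate of each sample by any measurable rule, at any energy. By simplicity it is symmetric under $\prod_kZ_k$. Every local limit obeys a mean area law, so Theorem~\ref{thm:quant} applies. For $\gamma=0$, Corollary~\ref{cor:cont} gives $\cD=1$ for every rotation about the $z$ axis.

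\subsection{String order and the Lieb-Schultz-Mattis constraint}

Let $G$ be finite and abelian, with $u_hu_gu_h^\dagger=\lambda(g,h)u_g$ on each site. Recall that a distribution is weakly mixing if translation has no nonconstant measurable eigenfunction. This holds for any translation-covariant measurable function of independent, identically distributed disorder.

\begin{corollary}\label{cor:spt}
Consider a single-phase $G$-symmetric ensemble.
\begin{enumerate}
\item[(a)] Suppose $\lambda\equiv1$, $q=0$, and $\cO(g)=0$ for all $g$. Then there are nonrandom phases $\kappa(g,h)$ such that the $g$-string has strength $1$ with endpoints obeying $\theta_h(A)=\kappa(g,h)A$ for all $h$, and strength $0$ for any other endpoint charge. They satisfy $\kappa(g,g)=1$ and $\kappa(g,h)\kappa(h,g)=1$.
\item[(b)] Suppose $\lambda\not\equiv1$ and the distribution is weakly mixing. Then $\cO(g)=1$ for some $g$, or $H(\rho_{(0,n]})\to\infty$ almost surely.
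\end{enumerate}
\end{corollary}

\begin{proof}
By ergodicity $q\in\{0,1\}$. By Theorem~\ref{thm:excl}, it suffices in both parts to study the case $q=0$ and $K=G$. Then $\rho$ is almost surely pure, and $\cT_+$ is trivial.

Since $\theta_g$ and $\theta_h$ commute, we have $\hat S_h\Gamma^g_x\hat S_h^\dagger=\kappa_x(g,h)\Gamma_x^g$, where $\kappa_x(g,\cdot)$ is a character. The relation $\Gamma^g_{x-1}=(u_g)_x\Gamma_x^g$ gives
\begin{equation}\label{eq:pump}
\kappa_{x-1}=\lambda\,\kappa_x .
\end{equation}
If $A$ has a definite charge other than $\kappa_0(g,\cdot)$, then $\langle A^\dagger\Gamma^g_0\rangle=0$. By Eq.~\eqref{eq:string} and (T2), all $g$-strings that start with $A$ then decay. Conversely, projecting $Q_i$ onto the charge $\kappa_i(g,\cdot)$ does not increase its norm or change the overlap in Eq.~\eqref{eq:endpoint}. So Eq.~\eqref{eq:dlow} holds with endpoints of these charges.

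Thus $\kappa_0(g,\cdot)$ is the unique charge of the left endpoint for which strings survive. In particular it is a measurable function of $\rho$. By Eq.~\eqref{eq:pump}, it is an eigenfunction of translation. In case (b) this contradicts weak mixing. In case (a) it is constant by ergodicity. The two identities hold because $\kappa$ is the group commutator of $\Gamma^h_0$ and $\Gamma^g_0$.
\end{proof}

Consider for instance a spin-$1/2$ chain, with $G$ the group of $\pi$ rotations about the three axes. If an ensemble as in (b) has full spin-rotation symmetry, Corollary~\ref{cor:cont} shows that its entanglement diverges almost surely.

For clean chains, the selection rule in (a) is due to Ref.~\cite{PT}, and the index argument in (b) is that of Ref.~\cite{OTT}; see Ref.~\cite{LYZZ} for an area-law form. Disordered LSM constraints were proposed in Refs.~\cite{KNS,MW,Panahi}. Reference~\cite{YW} treats string order and the LSM constraint for nearly gapped $\mathbb Z_2\times\mathbb Z_2$ ensembles. Corollary~\ref{cor:spt} removes the gap assumption and fixes the strengths.

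\subsection{Self-dual spin and fermion chains}

For qubits with $S=\prod_kX_k$, Kramers-Wannier duality is the automorphism $\mathcal K$ of the even operators given by $X_k\mapsto Z_kZ_{k+1}\mapsto X_{k+1}$. A symmetric state is determined by its even part, so it has a dual $\rho\circ\mathcal K$.

\begin{corollary}
If a single-phase Ising ensemble has the same distribution as its dual, then $H(\rho_{(0,n]})\to\infty$ almost surely.
\end{corollary}

\begin{proof}
For odd $A$ and $B$ in $I_0$ and $I_r$,
\begin{equation}
\mathcal K(A^\dagger B)=\mathcal K(A^\dagger Z_1)X_1\;S_{(0,r]}\;X_{r+1}\mathcal K(Z_{r+1}B),\qquad \mathcal K(S_{(0,r]})=Z_1Z_{r+1}.
\end{equation}
So duality exchanges the two correlators and enlarges the windows by at most one site. Hence $\cO=\cD$. Theorem~\ref{thm:excl} excludes $q=0$, and ergodicity gives $q=1$.
\end{proof}

This allows arbitrary interactions. It agrees with the logarithmic growth of the average entropy found by strong-disorder renormalization for the critical random Ising chain~\cite{RM}. In Jordan-Wigner variables, $\cO$ and $\cD$ are the strengths of parity strings with fermionic and bosonic ends~\cite{YW}, and self-duality is average invariance under translation by one Majorana site.

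\section{Summary and outlook}

We have shown that the optimal order and disorder strengths of a random chain add up to one whenever its entanglement does not diverge. They are the average weights of the symmetry-breaking and symmetric pure phases. The operator size needed to observe them can be read from the average block entropy, and no weaker growth condition can replace the area law.

The results have two limitations. The exact identity uses endpoints adapted to the sample, and we do not know the best factor in place of $d^{-4\ell}$ for fixed operators. Also, except in Corollary~\ref{cor:gap}, the thermodynamic limit is taken before the long-distance limit.

Theorem~\ref{thm:sharp} shows that the absence of order and disorder implies no rate of entanglement growth for general states. It remains open whether ground states of finite-range Hamiltonians with independent disorder must then show logarithmic growth. Extensions to non-on-site and noninvertible symmetries would also be of interest.

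\appendix

\section{Optimality of the area law and of the error term}\label{app:sharp}

We prove Theorem~\ref{thm:sharp}. Take qubits with $u=X$, a number $0<a\le1/6$, and lengths with $N_1\ge2$ and $N_{k+1}\ge2N_k$. Independently, each site $x$ proposes at most one partner, choosing $x+N_k$ with probability $a/N_k$. A proposal is accepted if neither of its sites occurs in any other proposal. Given a proposal, the probability of a conflict is at most $3\sum_ka/N_k\le1/2$.

Put each accepted pair in the state $(|{+}{+}\rangle+|{-}{-}\rangle)/\sqrt2$, and every other site in $|+\rangle$. This is a symmetric ensemble of pure states. It is ergodic, being a covariant function of independent, identically distributed variables. Two windows are uncorrelated unless a pair joins them, and the probability of this tends to zero with their distance. So the ensemble is single-phase and $\cO=0$.

For $N_k\ge2\ell$, let $M_k$ count the accepted pairs $(x,x+N_k)$ with $x\le0$ and $x+N_k>\ell$. There are at least $N_k/2$ candidates, so $\E M_k\ge a/4$. Comparison with the binomial number of proposals gives $\E M_k^2\le2a$. Therefore
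\begin{equation}\label{eq:second}
\mathbb P(M_k>0)\ge(\E M_k)^2/\E M_k^2\ge a/32 .
\end{equation}
If a pair has its left end at $x\le0$ and its right end in $(\ell,r]$, the string acts on it as a single $X$. This has expectation value zero, so $\sd_\ell(0,r)=0$.

(a) By Eq.~\eqref{eq:second}, infinitely many pairs cross the bond $(0,1)$ with probability at least $a/32$. This event is translation invariant, so its probability is $1$. Thus $\sd_\ell(0,r)=0$ for all large $r$, almost surely, and $\cD=0$. Counting the pairs with one end in $(0,n]$ gives
\begin{equation}
s(n)\le2a\log2\,\sum_k\min(1,n/N_k)\le2a\log2\;\big(|\{k:N_k\le n\}|+2\big).
\end{equation}
Choose the lengths so that $f(N_k)\ge k$. Then $s(n)\le2a\log2\,[f(n)+2]$, which is at most $f(n)$ for small enough $a$.

(b) Use a single length $N\ge2\ell$. Then $\Delta(\ell)\le s(\infty)\le2a\log2$, and $\cD=1-\cO=1$. For $r\ge N$, Eq.~\eqref{eq:second} gives $\cD-\cD_\ell(r)\ge a/32\ge\Delta(\ell)/45$. The deficit is positive by Theorem~\ref{thm:quant}, and it tends to zero with $a$.

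\section{Area law for a gapped symmetry sector}\label{app:area}

The area law~\cite{Hastings,AKLV} concerns an open chain with bounded nearest-neighbor terms and a unique ground state. It bounds the entropy across any cut in terms of the local dimension, the interaction strength and the gap. Reference~\cite{Levin} already uses entanglement bounds when only the even sector is gapped. For completeness we give a direct reduction to the standard theorem.

Fold the ring into an open chain with at most two spins per site, so that the given interval becomes its left part. Let $S_k$ be the parity of site $k$. After symmetrization, each term of the Hamiltonian is even. Add a qubit to each link. In each term on the sites $k,k+1$, multiply the part that flips $S_k$ by $\tau^x_{k+1/2}$. The new Hamiltonian commutes with all
\begin{equation}
G_k=\tau^z_{k-1/2}\,S_k\,\tau^z_{k+1/2},
\end{equation}
where $\tau^z=1$ beyond the two ends. At fixed values of the $G_k$, the links are determined by the spins, and the new Hamiltonian is equivalent to the old one in the parity sector $\prod_kG_k$.

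The lowest odd energy is at least the lowest even energy minus $4$. Indeed, measuring the parity of one spin and preparing that spin with the opposite parity turns an odd state into a mixture of even states. This affects only two terms of norm at most $1$. Adding the penalty $\frac52\sum_k(1-G_k)$ therefore gives a local Hamiltonian with a unique ground state and a gap of at least $\min(\epsilon,1)$.

This ground state is the original even state with its partial parities recorded on the links. Because the total parity is even, the links on each side of a cut can be computed from the spins on that side. The Schmidt spectrum is thus unchanged, and the standard area law gives the required bound.

\end{document}
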